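\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\chi}
\newcommand{\vv}{\langle v\rangle}

\begin{document}

\title{An elementary proof of the H\"older and $L^\infty$ estimates for the Boltzmann equation without cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Silvestre's H\"older estimate for the linear non cut-off Boltzmann equation and of his conditional $L^\infty$ estimate for the space inhomogeneous equation, for the full range of parameters. The H\"older estimate follows from the maximum principle and the fact that the collision kernels at two nearby velocities overlap. No Harnack inequality, covering argument, coercivity estimate or iteration is needed.
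\end{abstract}

\maketitle

\section{Introduction}

In \cite{S}, Silvestre obtained two a priori estimates for the Boltzmann equation without cut-off, one in $C^\alpha$ and one in $L^\infty$. The first is deduced there from the Krylov--Safonov theory for very irregular kernels developed in \cite{SS}. The aim of this article is to show that this theory can be replaced by one elementary property of the Boltzmann kernel: from two nearby velocities, a fixed proportion of the jumps of length comparable to their distance land in a common set. We also shorten the proof of the second estimate. Everything we use about the collision operator is proved below.

Let $N\ge2$. The equation for the density $f(t,x,v)\ge0$ is
\begin{equation}\label{e:boltzmann}
f_t+v\cdot\nabla_xf=Q(f,f),
\end{equation}
where
\[
Q(f,g)(v)=\lim_{\eps\to0}\int_{\R^N}\int_{\partial B_1}\big(f(v'_\ast)g(v')-f(v_\ast)g(v)\big)B(r,\theta)\,\one_{\{\theta>\eps\}}\dd\sigma\dd v_\ast .
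\]
The deviation angle $\theta\in[0,\pi]$ and the other variables are given by
\[
r=|v-v_\ast|,\qquad \cos\theta=\sigma\cdot\frac{v-v_\ast}{r},\qquad
v'=\frac{v+v_\ast}2+\frac r2\sigma,\qquad v'_\ast=\frac{v+v_\ast}2-\frac r2\sigma .
\]
We fix any $\gamma>-N$ and $\nu\in(0,2)$, and take $B(r,\theta)=r^\gamma b(\cos\theta)$ with $b\ge0$ and
\begin{gather}
C_B^{-1}\theta^{1-N-\nu}\le b(\cos\theta)\le C_B\,\theta^{1-N-\nu}\qquad\text{for }0<\theta\le\pi/2,\label{e:B1}\\
\int_{\{\theta>\pi/2\}}b(\cos\theta)\cos(\theta/2)^{-N-\gamma}\dd\sigma\le C_B.\label{e:B2}
\end{gather}
This covers the cross sections of \cite{S}, see Remark \ref{r:B}. The macroscopic bounds on a function $f=f(v)\ge0$ are
\begin{equation}\label{e:macro}
0<M_1\le\int_{\R^N}f\dd v\le M_0,\qquad\int_{\R^N}|v|^2f\dd v\le E_0,\qquad\int_{\R^N}f\log f\dd v\le H_0 .
\end{equation}
We also write
\[
I_s(v)=\int_{\R^N}f(v+w)|w|^s\dd w .
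\]

The first result is \cite[Theorem 1.1]{S}, in its precise form \cite[Theorem 8.1]{S}.

\begin{thm}\label{t:holder}
Let $R,T>0$, and let $f(t,\cdot)\ge0$ satisfy \eqref{e:macro} for each $t\in[0,T]$. Suppose that, in $[0,T]\times B_R$,
\[
I_\gamma\le K_0\quad\text{if }\gamma<0,\qquad\qquad I_{\gamma+\nu}\le\tilde K_0\quad\text{if }\gamma+\nu>2 .
\]
Let $g:[0,T]\times\R^N\to\R$ be bounded and solve $g_t=Q(f,g)+h$ in $(0,T]\times B_R$. Then
\[
\|g\|_{C^\alpha([T/2,T]\times B_{R/2})}\le C\left(\|g\|_{L^\infty([0,T]\times\R^N)}+\|h\|_{L^\infty([0,T]\times B_R)}\right),
\]
where $\alpha>0$ and $C$ depend only on $N$, $\gamma$, $\nu$, $C_B$, $R$, $T$, $K_0$, $\tilde K_0$ and the constants in \eqref{e:macro}.
\end{thm}

The second is \cite[Theorem 1.2]{S}, in its precise form \cite[Theorem 7.3]{S}.

\begin{thm}\label{t:Linfty}
Let $f\ge0$ solve \eqref{e:boltzmann}, be periodic in $x$, and satisfy \eqref{e:macro} for each $(t,x)$. Suppose also that, for each $(t,x)$,
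\[
\int_{\R^N}|v|^\gamma f\dd v\le\tilde K_0\quad\text{if }\gamma>2,\qquad\qquad
\int_{\R^N}(1+|v|)^qf^p\dd v\le K_0\quad\text{if }\gamma+\nu\le0,
\]
where $p>N/(N+\gamma+\nu)$ and $q=1-\frac N\nu(\gamma+\nu)$. If $\gamma+\nu>0$, set $p=q=1$ instead. Then
\[
\|f(t,\cdot,\cdot)\|_{L^\infty}\le C\big(1+t^{-N/(p\nu)}\big)\qquad\text{for all }t>0,
\]
where $C$ depends only on $N$, $\gamma$, $\nu$, $C_B$, $p$, $K_0$, $\tilde K_0$ and the constants in \eqref{e:macro}.
\end{thm}

As in \cite{S}, these are a priori estimates for classical solutions. Where the equation holds, the solution is continuous, differentiable in $(t,x)$ and twice differentiable in $v$. In Theorem \ref{t:Linfty} it is also understood that $f\to0$ as $|v|\to\infty$, uniformly in $x$ and locally uniformly in $t>0$, so that maxima are attained. None of this is used quantitatively. The function $f$ of Theorem \ref{t:holder} need only be measurable.

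\begin{remark}\label{r:B}
In \cite{S}, the bounds \eqref{e:B1} are first imposed for all angles. The large angles are then normalized, in \cite[(3.1)]{S}, so that $b\approx(\sin\theta)^{\gamma+\nu+1}$ for $\theta>\pi/2$, and the linear operator $Q(f,\cdot)$ studied there is formed with this $b$. It satisfies \eqref{e:B2}, because $(\pi-\theta)^{\nu-1}$ is integrable. Some such condition is needed in Theorem \ref{t:holder}: by \eqref{e:cancel} below, $Q(f,1)$ is not finite when the integral in \eqref{e:B2} diverges. In Theorem \ref{t:Linfty} it is no restriction. Indeed, the substitution $\sigma\to-\sigma$ shows that $Q(f,f)$ is unchanged when $b$ is replaced by $(b(\cos\theta)+b(-\cos\theta))\one_{\{\theta\le\pi/2\}}$.
\end{remark}

\noindent\textbf{Notation.} We set $\vv=1+|v|$. The letters $c$ and $C$ denote positive constants that depend only on the quantities listed in the theorem being proved, and $X\approx Y$ means $cX\le Y\le CX$. Integrals over spheres and over hyperplanes $z^\perp$ are taken with respect to surface measure, with $|S^0|=2$.

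\subsection{Comparison with previous proofs}

The proof of Theorem \ref{t:holder} in \cite{S} shows that, at each single velocity, the kernel of $Q(f,\cdot)$ is bounded below on a cone of directions. It then invokes the main theorem of \cite{SS}, which rests on a measure estimate obtained by inf-convolution, a parabolic covering argument and a weak Harnack inequality. Later H\"older estimates for the Boltzmann equation \cite{IS,L} reach the inhomogeneous case. They use coercivity and De Giorgi's method. Here all of this is replaced by Lemma \ref{l:overlap} and two applications of the maximum principle.

The ingredients have precedents. Doubling the variables to obtain a H\"older bound is the method of Ishii and Lions \cite{IL}. It was extended to nonlocal equations by Barles, Chasseigne and Imbert \cite{BCI}, under continuity assumptions on the dependence of the jumps on the base point. Exploiting the common part of two jump measures is the basic coupling of probability theory, which is used for regularity in \cite{LuoWang,LiangWang}. Taking $\alpha$ small to control the effect of the growth $|v|^\alpha$ is familiar from \cite{S06}. The geometric fact in Section \ref{s:overlap}, that the cones at two velocities have a large intersection, is essentially due to Imbert and Silvestre \cite[Appendix A]{IS}, who use it to prove coercivity. Our contribution is the observation that it gives the H\"older estimate directly, with no continuity of the kernel in $v$.

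For Theorem \ref{t:Linfty} we keep the strategy of \cite{S}, which is to show that $Q(f,f)$ is very negative at a high maximum, in the spirit of \cite{CV}. The proofs in \cite{S} and \cite[Theorem 4.1]{IMS}, and the energy method of \cite{OS}, rely on a description of the cone of nondegeneracy for large $|v|$. The proof in \cite{FRW}, for $\gamma\ge0$ and under different hypotheses, relies on the H\"older estimate of \cite{IS}. We use only the supremum and the spherical mean of a truncated kernel, which are the two quantities from which the cone is built in \cite[Lemma 4.8]{S}. One computation then covers small and large velocities and all values of $\gamma$ and $\nu$.

The method does not give the weak Harnack inequality of \cite{SS}, and we do not revisit the lower bound for $f$ that is derived from it in \cite{S}.

\section{Preliminaries}

The entropy bound and the lower bound on the mass enter only through the following variant of \cite[Lemma 4.6]{S}.

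\begin{lemma}\label{l:core}
Let $f\ge0$ satisfy \eqref{e:macro}. There are $\ell,R_0>1$ and $\delta\in(0,1)$, depending only on $N$, $M_1$, $E_0$ and $H_0$, such that for every $v\in\R^N$ and every unit vector $e$, the function
\[
F(w)=\begin{cases}f(v+w)&\text{if } f(v+w)\le\ell,\ \ |v+w|\le R_0\ \text{ and }\ |w\cdot e|\ge\delta,\\ 0&\text{otherwise}\end{cases}
\]
satisfies $\int_{\R^N}F\dd w\ge M_1/4$.
\end{lemma}

\begin{proof}
Since $f\log(1/f)=|v|^2f+f\log(e^{-|v|^2}/f)\le|v|^2f+e^{-|v|^2}$, we have $\int f\log^+f\le H_0+E_0+\pi^{N/2}$. The three conditions, imposed in turn, therefore discard at most the masses
\[
\frac{H_0+E_0+\pi^{N/2}}{\log\ell},\qquad\frac{E_0}{R_0^2},\qquad2\delta\,\ell\,(2R_0)^{N-1}.
\]
Choose $\ell$ and $R_0$, and then $\delta$, so that each is at most $M_1/4$.
\end{proof}

\section{The collision operator as a diffusion plus a bounded term}

This section is a version of the decomposition in \cite[Sections 3--5]{S}, which combines Carleman's coordinates \cite{C} with the cancellation lemma of \cite{ADVW}. The three changes of variables that it needs are proved in the appendix.

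The vectors $z=v'-v$ and $w=v'_\ast-v$ are orthogonal, with $|z|=r\sin(\theta/2)$ and $|w|=r\cos(\theta/2)$. Regarding $r$ and $\theta$ as functions of $(z,w)$, we define
\begin{align*}
K_f(v,v+z)&=\frac{2^{N-1}}{|z|}\int_{\{w\in z^\perp:\ |w|\ge|z|\}}f(v+w)B(r,\theta)\,r^{2-N}\dd w,\\
L_fg(v)&=\frac12\int_{\R^N}\big(g(v+z)+g(v-z)-2g(v)\big)K_f(v,v+z)\dd z .
\end{align*}
The kernel is even in $z$. Hence, if $g$ has a global maximum or minimum at $v$,
\begin{equation}\label{e:extremum}
L_fg(v)=\int_{\R^N}\big(g(v')-g(v)\big)K_f(v,v')\dd v' .
\end{equation}
The condition $|w|\ge|z|$ means $\theta\le\pi/2$. In this range $r\approx|w|$ and $\theta\approx|z|/|w|$, so \eqref{e:B1} gives
\begin{equation}\label{e:K}
K_f(v,v+z)\approx|z|^{-N-\nu}\int_{\{w\in z^\perp:\ |w|\ge|z|\}}f(v+w)|w|^{\gamma+\nu+1}\dd w .
\end{equation}
Using polar coordinates and \eqref{e:mean}, we deduce that for any function $\phi\ge0$,
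\begin{equation}\label{e:upper}
\int_{\R^N}\phi(|z|)K_f(v,v+z)\dd z\le C\,I_{\gamma+\nu}(v)\int_0^\infty\phi(s)s^{-1-\nu}\dd s .
\end{equation}
In particular, if $I_{\gamma+\nu}(v)<\infty$, then $L_fg(v)$ converges absolutely whenever $g$ is twice differentiable at $v$ and $|g|\le C\langle\cdot\rangle^{\nu/2}$.

\begin{lemma}\label{l:split}
Let $g$ be bounded and $I_\gamma(v)<\infty$. Suppose either that $I_{\gamma+\nu}(v)<\infty$ and $g$ is twice differentiable at $v$, or that $g$ has a global maximum at $v$. Then
\[
Q(f,g)(v)=L_fg(v)+\mathcal R,\qquad\text{with}\quad|\mathcal R|\le C\|g\|_{L^\infty}I_\gamma(v).
\]
\end{lemma}

\begin{proof}
The integral over $\{\theta>\eps\}$ in the definition of $Q$ equals
\[
\iint_{\eps<\theta\le\frac\pi2}f(v_\ast')\big(g(v')-g(v)\big)B
+g(v)\iint_{\eps<\theta\le\frac\pi2}\big(f(v_\ast')-f(v_\ast)\big)B
+\iint_{\theta>\frac\pi2}\big(f(v_\ast')g(v')-f(v_\ast)g(v)\big)B ,
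\]
and each term converges absolutely by \eqref{e:cancel}. Rewrite the first term with \eqref{e:carleman} and symmetrize in $z$. It then tends to $L_fg(v)$ as $\eps\to0$, by dominated convergence in the first case and by monotone convergence in the second. By \eqref{e:cancel}, the second term is
\[
g(v)I_\gamma(v)\int_{\{\eps<\theta\le\pi/2\}}\big(\cos(\theta/2)^{-N-\gamma}-1\big)b(\cos\theta)\dd\sigma .
\]
This integral has a limit bounded by $C$, since the bracket is $O(\theta^2)$ and $\nu<2$. By \eqref{e:cancel} and \eqref{e:B2}, the third term is at most $2C_B\|g\|_{L^\infty}I_\gamma(v)$ in absolute value.
\end{proof}

\section{The kernel at two nearby velocities}\label{s:overlap}

In this section $f$ satisfies \eqref{e:macro}, and constants may depend on $R$. We first show that every two dimensional plane through $v$ contains many lines through $v$ along which $K_f(v,\cdot)$ is bounded below. We then use the fact that two lines in a plane meet unless they are parallel.

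\begin{lemma}\label{l:slopes}
There are $S,\mu,\lambda>0$ with the following property. For every $v\in B_R$ and every pair of orthogonal unit vectors $e$, $\omega$, there is a set $A\subset[-S,S]$ with $|A|\ge\mu$ such that
\[
K_f(v,v+z)\ge\lambda|z|^{-N-\nu}\qquad\text{whenever } s\in A,\quad z\in\R(\omega+se),\quad 0<|z|\le\delta .
\]
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{l:core}. It is bounded by $\ell$, and it vanishes unless $\delta\le|w\cdot e|\le|w|\le R+R_0$. Let
\[
j(s)=\int_{\omega^\perp}F\big(y-s(y\cdot e)\omega\big)\dd y .
\]
Then $j\le C$, and $j(s)=0$ for $|s|>S:=(R+R_0)/\delta$. Integrating first in $s$, we find
\[
\int_\R j(s)\dd s=\int_{\R^N}\frac{F(w)}{|w\cdot e|}\dd w\ge c_0:=\frac{M_1}{4(R+R_0)} .
\]
The set $A=\{j\ge c_0/(4S)\}$ carries at least $c_0/2$ of this integral, so $|A|\ge\mu:=c_0/(2C)$.

The map $y\mapsto y-s(y\cdot e)\omega$ sends $\omega^\perp$ onto $(\omega+se)^\perp=z^\perp$, with Jacobian $\sqrt{1+s^2}\ge1$. Since $|z|\le\delta$, formula \eqref{e:K} gives
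\[
|z|^{N+\nu}K_f(v,v+z)\ge c\int_{z^\perp}F\dd w\ge c\,j(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:overlap}
There is $\eta\in(0,1)$ such that, if $v_1,v_2\in B_R$ and $0<d:=|v_1-v_2|\le\eta$, then the set
\[
E=\big\{v'\in\R^N:\ |v'-v_i|\ge\eta d\ \text{ and }\ K_f(v_i,v')\ge\eta d^{-N-\nu}\ \text{ for } i=1,2\big\}
\]
has measure at least $\eta d^N$.
\end{lemma}

\begin{proof}
Let $e=(v_2-v_1)/d$. Fix a unit vector $\omega\perp e$, and let $A_1$, $A_2$ be the sets given by Lemma \ref{l:slopes} at $v_1$, $v_2$. For $s_1\in A_1$ and $s_2\in A_2$ with $|s_1-s_2|\ge\mu/4$, the two corresponding lines meet at the point
\[
v_1+\tau(\omega+s_1e)=v_2+\tau(\omega+s_2e),\qquad\tau=\frac d{s_1-s_2}.
\]
We have $d/(2S)\le|\tau|\le4d/\mu$, so the distances from this point to $v_1$ and $v_2$ lie between $d/(2S)$ and $4(1+S)d/\mu$. By Lemma \ref{l:slopes}, the point belongs to $E$ if $\eta$ is small enough.

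For each $s_1\in A_1$, the admissible $s_2$ form a set of measure at least $\mu/2$. The map $s_2\mapsto\tau$ is injective, with derivative at least $d/(4S^2)$. The resulting values of $\tau$ therefore fill a set of measure at least $\mu d/(8S^2)$. In cylindrical coordinates around the line through $v_1$ and $v_2$,
\[
|E|=\frac12\int_{\partial B_1\cap e^\perp}\int_\R\int_\R\one_E\big(v_1+\tau(\omega+s_1e)\big)|\tau|^{N-1}\dd\tau\dd s_1\dd\omega
\ge\frac{|S^{N-2}|}2\,\mu\,\frac{\mu d}{8S^2}\Big(\frac d{2S}\Big)^{N-1}.
\]
This is at least $\eta d^N$ for small $\eta$.
\end{proof}

\section{Bounds in $L^\infty$}

In this section $p$ and $q$ are as in Theorem \ref{t:Linfty}, and $\gamma^+=\max(\gamma,0)$. Whatever the sign of $\gamma+\nu$, we have
\begin{equation}\label{e:pq}
p,q\ge1,\qquad\int_{\R^N}\vv^qf^p\dd v\le C,\qquad N+\gamma+\nu>\frac Np,\qquad\gamma+\nu+\frac{(q-1)\nu}N\ge\gamma^+ .
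\end{equation}

\begin{lemma}\label{l:max}
There are $a,c_0>0$ with the following property. If $f=f(v)$ satisfies the bounds in Theorem \ref{t:Linfty} and $f(v)=\max f=m\ge a$, then
\[
Q(f,f)(v)\le-c_0\,m^{1+p\nu/N}.
\]
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{l:core}, with any $e$. It is bounded by $\ell$ and supported in a ball of radius $R_0$. On its support $|w|\approx\vv$, because $|w|\ge\delta$ and $|v+w|\le R_0$. The function $k(z)=\int_{z^\perp}F(w)|w|\dd w$ is homogeneous of degree zero. Using also \eqref{e:mean} and \eqref{e:K}, we get
\[
k\le C\vv,\qquad\int_{\partial B_1}k\dd\sigma\ge c,\qquad K_f(v,v+z)\ge c\vv^{\gamma+\nu}|z|^{-N-\nu}k(z)\quad\text{for }0<|z|\le\delta .
\]
By convexity, $m-f\ge(m^p-f^p)/(pm^{p-1})\ge0$. Thus, for $0<\rho\le\delta$, \eqref{e:extremum} and \eqref{e:pq} give
\[
-L_ff(v)\ge\frac{c\vv^{\gamma+\nu}}{m^{p-1}\rho^{N+\nu}}\int_{B_\rho}\big(m^p-f(v+z)^p\big)k(z)\dd z
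\ge\frac{\vv^{\gamma+\nu}}{m^{p-1}\rho^{N+\nu}}\big(c_1m^p\rho^N-C_1\vv^{1-q}\big).
\]
Choose $\rho$ so that $c_1m^p\rho^N=2C_1\vv^{1-q}$. Since $q\ge1$, we have $\rho\le\delta$ if $a$ is large. We obtain
\begin{equation}\label{e:good}
-L_ff(v)\ge\frac{c_1}2\,m\vv^{\gamma+\nu}\rho^{-\nu}\ge c\vv^{\gamma^+}m^{1+p\nu/N}.
\end{equation}

Next, use \eqref{e:pq} to fix $\kappa\in(0,\nu)$ with $N+\gamma+\kappa>N/p$. We claim that, for $m\ge1$,
\begin{equation}\label{e:bad}
I_\gamma(v)\le C\vv^{\gamma^+}m^{p\kappa/N}.
\end{equation}
If $\gamma\ge0$, the moment bounds give $I_\gamma(v)\le C\vv^\gamma$. If $\gamma<0$, we split the integral at $|w|=s:=m^{-p/N}$ and at $|w|=1$:
\[
I_\gamma(v)\le Cms^{N+\gamma}+s^{-\kappa}\int_{B_1}f(v+w)|w|^{\gamma+\kappa}\dd w+M_0\le Cs^{-\kappa}.
\]
Here we used $ms^{N+\gamma}=s^{N+\gamma-N/p}\le s^{-\kappa}$, and H\"older's inequality with $|w|^{\gamma+\kappa}\in L^{p'}(B_1)$. This proves \eqref{e:bad}.

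Lemma \ref{l:split}, \eqref{e:good} and \eqref{e:bad} yield
\[
Q(f,f)(v)\le\vv^{\gamma^+}m\big(Cm^{p\kappa/N}-cm^{p\nu/N}\big).
\]
Since $\kappa<\nu$, the result follows for large $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Linfty}]
Let $\beta=N/(p\nu)$ and $\eps>0$. For $t>\eps$, the function
\[
U(t)=a+\Big(\frac\beta{c_0(t-\eps)}\Big)^\beta\qquad\text{satisfies}\qquad U'=-c_0(U-a)^{1+1/\beta}>-c_0U^{1+1/\beta}.
\]
We have $f<U$ for $t$ close to $\eps$. If this fails later, there is a first time $t$, and a point $(x,v)$, at which $f=U$. There $f(t,\cdot,\cdot)$ is maximal, so $\nabla_xf=0$, and Lemma \ref{l:max} gives
\[
U'\le f_t=Q(f,f)\le-c_0U^{1+1/\beta},
\]
a contradiction. Hence $f<U$ for all $t>\eps$, and we let $\eps\to0$.
\end{proof}

\section{H\"older bounds}

One family of barriers serves for both velocity and time. What matters is the factor $\alpha$ in the following estimate.

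\begin{lemma}\label{l:barrier}
Let $0<\alpha\le\nu/2$, $\rho\ge0$, $v_0\in\R^N$ and $\varphi(v)=(\rho^2+|v-v_0|^2)^{1/2}$. Wherever $\varphi(v)>0$ and $I_{\gamma+\nu}(v)<\infty$,
\[
L_f(\varphi^\alpha)(v)\le C\alpha\,I_{\gamma+\nu}(v)\,\varphi(v)^{\alpha-\nu},
\]
with $C$ independent of $\alpha$, $\rho$ and $v_0$.
\end{lemma}

\begin{proof}
The mean of $\varphi(v+z)^2$ and $\varphi(v-z)^2$ is $\varphi(v)^2+|z|^2$. Set $s=|z|/\varphi(v)$. Using the concavity of $x\mapsto x^{\alpha/2}$, and then convexity in $\alpha$,
\[
\frac{\varphi(v+z)^\alpha+\varphi(v-z)^\alpha}{2\varphi(v)^\alpha}-1\le(1+s^2)^{\alpha/2}-1\le\frac{2\alpha}\nu\big((1+s^2)^{\nu/4}-1\big).
\]
The last bracket is integrable against $s^{-1-\nu}\dd s$, so \eqref{e:upper} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}]
Both $|w|^\gamma$ and $|w|^{\gamma+\nu}$ are at most $|w|^{\min(\gamma,0)}+|w|^{\max(\gamma+\nu,2)}$. The hypotheses therefore give $I_\gamma+I_{\gamma+\nu}\le C$ in $[0,T]\times B_R$. By linearity we may assume that $|g|\le1$ and $|h|\le1$. Lemma \ref{l:split} then shows that
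\begin{equation}\label{e:ineq}
|g_t-L_fg|\le C_0\qquad\text{in }(0,T]\times B_R .
\end{equation}

\medskip\noindent\textbf{$\circ$ Regularity in velocity.}
Fix a smooth function $\psi:[0,T]\times\R^N\to[0,2]$ that vanishes on $[T/2,T]\times B_{R/2}$ and equals $2$ outside $(T/4,T]\times B_{3R/4}$. By \eqref{e:upper}, $|\psi_t-L_f\psi|\le C$ in $[0,T]\times B_R$. With $\eta$ from Lemma \ref{l:overlap}, consider $\alpha$ and $\Lambda$ such that
\begin{equation}\label{e:choice}
0<\alpha\le\nu/2,\qquad\eta^\alpha\ge3/4,\qquad\Lambda\min(\eta,R/8)^\alpha\ge2 .
\end{equation}
We claim that, if $\alpha$ is small and $\Lambda$ is large, the function
\[
\Phi(t,v_1,v_2)=g(t,v_1)-g(t,v_2)-\Lambda|v_1-v_2|^\alpha-\psi(t,v_1)
\]
is nonpositive on $[0,T]\times\R^N\times\R^N$.

Suppose not. Wherever $\Phi>0$, we have $t>T/4$, $|v_1|<3R/4$ and $0<|v_1-v_2|<\min(\eta,R/8)$. So $\Phi$ attains a positive maximum $m$ at such a point $(t,v_1,v_2)$, and $\Phi_t\ge0$ there. Fix this point, let $d=|v_1-v_2|$, and define
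\[
D_1(v')=m-\Phi(t,v',v_2),\qquad D_2(v')=m-\Phi(t,v_1,v').
\]
Each $D_i$ is nonnegative and vanishes at $v_i$. We estimate
\[
J=L_fD_1(v_1)+L_fD_2(v_2)
\]
from both sides.

Up to additive constants, $D_1=\psi-g+\Lambda|\cdot-v_2|^\alpha$ and $D_2=g+\Lambda|\cdot-v_1|^\alpha$. By \eqref{e:ineq} and Lemma \ref{l:barrier} with $\rho=0$,
\begin{equation}\label{e:Jabove}
J\le-\Phi_t+C_1+C_1\alpha\Lambda d^{\alpha-\nu}\le C_1+C_1\alpha\Lambda d^{\alpha-\nu},
\end{equation}
where $C_1$ does not depend on $\alpha$ or $\Lambda$.

In the sum $D_1+D_2$, the unknown value $g(t,v')$ cancels:
\[
D_1(v')+D_2(v')=m+\psi(t,v')+\Lambda\big(|v'-v_1|^\alpha+|v'-v_2|^\alpha-d^\alpha\big).
\]
On the set $E$ of Lemma \ref{l:overlap}, this is at least $\Lambda(2\eta^\alpha-1)d^\alpha\ge\Lambda d^\alpha/2$. Hence, by \eqref{e:extremum},
\begin{equation}\label{e:Jbelow}
J=\sum_{i=1}^2\int_{\R^N}D_i(v')K_f(v_i,v')\dd v'\ge\eta d^{-N-\nu}\int_E(D_1+D_2)\dd v'\ge\frac{\eta^2}2\Lambda d^{\alpha-\nu}.
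\end{equation}

Now fix $\alpha\le\eta^2/(4C_1)$, and then $\Lambda>4C_1/\eta^2$, satisfying \eqref{e:choice}. Since $d<1$, \eqref{e:Jabove} and \eqref{e:Jbelow} give $\Lambda\le\Lambda d^{\alpha-\nu}\le4C_1/\eta^2$. This contradiction proves the claim. Applying it to $g$ and to $-g$, we get
\begin{equation}\label{e:holder-v}
|g(t,v)-g(t,v_0)|\le\Lambda|v-v_0|^\alpha\qquad\text{for }t\in[T/2,T],\ v_0\in B_{R/2},\ v\in\R^N.
\end{equation}

\medskip\noindent\textbf{$\circ$ Regularity in time.}
Let $v_0\in B_{R/2}$, $T/2\le t_0<t_1\le T$ and $\rho=(t_1-t_0)^{1/\nu}$. Define
\[
W(t,v)=g(t_0,v_0)+\Lambda\big(\rho^2+|v-v_0|^2\big)^{\alpha/2}+C_2\rho^{\alpha-\nu}(t-t_0).
\]
Lemma \ref{l:barrier} gives $L_fW\le C\rho^{\alpha-\nu}$ in $B_R$. Since $\rho\le T^{1/\nu}$, we can choose $C_2$, independent of $\rho$, so that $W_t-L_fW>C_0$ in $[t_0,t_1]\times B_R$.

We have $g\le W$ for $t=t_0$ by \eqref{e:holder-v}, and for $|v|\ge3R/4$ by \eqref{e:choice}. If $g-W$ were positive somewhere in $[t_0,t_1]\times\R^N$, it would attain its maximum in $(t_0,t_1]\times B_{3R/4}$. At that point $(g-W)_t\ge0\ge L_f(g-W)$, so $g_t-L_fg>C_0$, contrary to \eqref{e:ineq}. Thus $g(t_1,v_0)\le W(t_1,v_0)$. The same argument applies to $-g$, and therefore
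\begin{equation}\label{e:holder-t}
|g(t_1,v_0)-g(t_0,v_0)|\le(\Lambda+C_2)(t_1-t_0)^{\alpha/\nu}.
\end{equation}
Since $\nu<2$, \eqref{e:holder-v} and \eqref{e:holder-t} prove the theorem with the exponent $\alpha/2$.
\end{proof}

\appendix

\section{Three changes of variables}

The following identities are known, see \cite{C}, \cite{ADVW} and \cite[Appendix A]{S}. As before, $v$ is fixed, $z=v'-v$ and $w=v_\ast'-v$.

\begin{lemma}
For nonnegative Borel functions $G$, $F$ and $\zeta$,
\begin{align}
\int_{\R^N}\int_{\partial B_1}G(z,w)\,r^{N-2}\dd\sigma\dd v_\ast&=2^{N-1}\int_{\R^N}\frac1{|z|}\int_{z^\perp}G(z,w)\dd w\dd z,\label{e:carleman}\\
\int_{\partial B_1}\int_{\sigma^\perp}F(w)|w|\dd w\dd\sigma&=|S^{N-2}|\int_{\R^N}F(w)\dd w,\label{e:mean}\\
\int_{\R^N}\int_{\partial B_1}F(w)\,r^\gamma\zeta(\theta)\dd\sigma\dd v_\ast&=\int_{\partial B_1}\frac{\zeta(\theta)\dd\sigma}{\cos(\theta/2)^{N+\gamma}}\ \int_{\R^N}F(w)|w|^\gamma\dd w.\label{e:cancel}
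\end{align}
\end{lemma}

\begin{proof}
For \eqref{e:carleman}, it suffices to take $G$ continuous with compact support in $\{z\ne0,\ z+w\ne0\}$. We compute
\[
\lim_{\eps\to0}\frac1{2\eps}\iint_{\{|z\cdot w|<\eps\}}G(z,w)\dd z\dd w
\]
in two ways. For fixed $z$, the variable $w$ lies in a slab of width $2\eps/|z|$ around $z^\perp$. So the limit is $2^{1-N}$ times the right hand side. Now fix $u=z+w$ instead, and write $v_\ast=v+u$ and $r=|u|$. Since $z\cdot w=r^2/4-|z-u/2|^2$, the variable $z$ lies in a shell of width $2\eps/r+o(\eps)$ around the sphere $z=(u+r\sigma)/2$, whose area element is $(r/2)^{N-1}\dd\sigma$. So the limit is also $2^{1-N}$ times the left hand side.

In \eqref{e:cancel} we may assume, by monotone convergence, that the angular integral on the right is finite. Each side of \eqref{e:mean} and \eqref{e:cancel} is then the integral of $F$ against a locally finite, rotation invariant measure. It is therefore enough to check the case $F=\one_{B_s}$. Both sides of \eqref{e:mean} become $|S^{N-1}||S^{N-2}|s^N/N$. Since $|w|<s$ means $r<s/\cos(\theta/2)$, both sides of \eqref{e:cancel} become the angular integral times $|S^{N-1}|s^{N+\gamma}/(N+\gamma)$.
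\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg. Entropy dissipation and long-range interactions. \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert. H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations. \emph{J. Eur. Math. Soc.} 13 (2011), 1--26.

\bibitem{C} T. Carleman. Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann. \emph{Acta Math.} 60 (1933), 91--146.

\bibitem{CV} P. Constantin and V. Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.

\bibitem{FRW} X. Fern\'andez-Real, X. Ros-Oton and M. Weidner. Regularity for the Boltzmann equation conditional to pressure and moment bounds. arXiv:2408.03067.

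\bibitem{IMS} C. Imbert, C. Mouhot and L. Silvestre. Decay estimates for large velocities in the Boltzmann equation without cutoff. \emph{J. \'Ec. polytech. Math.} 7 (2020). arXiv:1804.06135.

\bibitem{IS} C. Imbert and L. Silvestre. The weak Harnack inequality for the Boltzmann equation without cut-off. \emph{J. Eur. Math. Soc.} 22 (2020), 507--592.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{LiangWang} M. Liang and J. Wang. Spatial regularity of semigroups generated by L\'evy type operators. arXiv:1804.03781.

\bibitem{L} A. Loher. Quantitative De Giorgi methods in kinetic theory for non-local operators. arXiv:2203.16137.

\bibitem{LuoWang} D. Luo and J. Wang. Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. arXiv:1604.07206.

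\bibitem{OS} Z. Ouyang and L. Silvestre. Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain. arXiv:2305.02392.

\bibitem{SS} R. W. Schwab and L. Silvestre. Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE} 9 (2016), 727--772.

\bibitem{S06} L. Silvestre. H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.} 55 (2006), 1155--1174.

\bibitem{S} L. Silvestre. A new regularization mechanism for the Boltzmann equation without cut-off. \emph{Comm. Math. Phys.} 348 (2016), 69--100. arXiv:1412.4706.

\end{thebibliography}

\end{document}
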